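\documentclass[reprint,amsmath,amssymb,aps,pra,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\usepackage{bbm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ran}{\rangle}
\newcommand{\lan}{\langle}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Ctr}{C_{\mathrm{tr}}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Strong monotonicity of trace-distance coherence and\\ the optimal $l_1$-norm bound on distillable coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all patterns of nonzero matrix entries on which the trace distance of coherence is a strong monotone. They are the graphs containing no triangle, no four-cycle and no path on five vertices, a class that strictly extends qubit and $X$ states. Strong monotonicity already fails for qutrits, but it holds for all states up to an optimal factor of $2$. We also prove the conjecture of Rana, Parashar and Lewenstein that the relative entropy of coherence never exceeds the $l_1$-norm of coherence. More generally, we show that the largest relative entropy of coherence at $l_1$-norm coherence $b$ is the linear interpolation of $\log_2(1+b)$ between integer values of $b$, and we identify all states attaining it.
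\end{abstract}

\maketitle

\section{Introduction}

Superposition with respect to a preferred basis can be treated as a resource, much like entanglement \cite{Aberg,BCP,WY}. In the framework of Ref.~\cite{BCP}, the free states form the set $\mathcal I$ of diagonal density matrices. A Kraus operator is \emph{incoherent} if it maps diagonal states to diagonal matrices, that is, if each of its columns has at most one nonzero entry. We call a finite family of incoherent $d_n\times d$ operators with $\sum_nK_n^\dagger K_n=\id$ an \emph{incoherent instrument}. A function $C$ is \emph{strongly monotone} at a state $\rho$ if every such instrument satisfies
\begin{equation}\label{eq:SM}
\sum_np_nC(\rho_n)\le C(\rho),
\end{equation}
where $p_n=\tr(K_n\rho K_n^\dagger)$ and $\rho_n=K_n\rho K_n^\dagger/p_n$.

Three quantifiers considered in Ref.~\cite{BCP} are
\begin{align*}
\Ctr(\rho)&:=\min_{\delta\in\mathcal I}\norm{\rho-\delta}_1,\\
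C_{l_1}(\rho)&:=\sum_{i\ne j}|\rho_{ij}|,\\
C_r(\rho)&:=S[\diag(\rho)]-S(\rho).
\end{align*}
Here $S$ is the von Neumann entropy, and logarithms are to base $2$ throughout. The last two quantifiers satisfy Eq.~\eqref{eq:SM} for all states, and $C_r$ equals the distillable coherence \cite{WY}.

For $\Ctr$ the picture is incomplete. After partial results by Shao \emph{et al.}~\cite{Shao}, Rana, Parashar and Lewenstein \cite{RPL} proved Eq.~\eqref{eq:SM} for qubits and their direct sums, which include the $X$ states. Their proof uses the identity $\Ctr=C_{l_1}$, valid on these states. Yu \emph{et al.}~\cite{Yu} then found a violation in dimension five, for which diagonal Kraus operators suffice \cite{Cui}. The value of $\Ctr$ is known for pure states \cite{Chen} and for a family of qudit states, which obeys Eq.~\eqref{eq:SM} under a restricted class of instruments \cite{Wang}. These works do not determine how far the $X$-state theorem extends. Here we extend it to the largest possible class of zero patterns (Theorem~\ref{thm:graph}).

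Reference~\cite{RPL} also proved $C_r\le C_{l_1}$ for qubits and pure states, and conjectured it for all states. The best general bound we know of is
\begin{equation}\label{eq:old}
C_r(\rho)\le\log[1+C_{l_1}(\rho)],
\end{equation}
due to Rana, Parashar, Winter and Lewenstein \cite{RPWL}; see also Ref.~\cite{Zhu}. It implies the conjecture when $C_{l_1}\ge1$. Those authors found the optimal bounds for qubits and pure states and verified the conjecture in further special cases. They left the range $C_{l_1}<1$ open in general, and asked for a sharper form of Eq.~\eqref{eq:old}. We prove the conjecture and give the optimal dimension-independent bound for every value of $C_{l_1}$ (Theorem~\ref{thm:entropy}).

Section~\ref{sec:trace} treats the trace distance, first on special classes of states and then in general. Section~\ref{sec:entropy}, which can be read independently, relates $C_{l_1}$ and $C_r$. Section~\ref{sec:discussion} gives a consequence for entanglement and lists the remaining questions.

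\section{Trace distance coherence}\label{sec:trace}

It is convenient to drop normalization. For $A\ge0$ let
\[
\Ctr(A):=\min_D\norm{A-D}_1,
\]
where $D$ runs over the diagonal matrices with $D\ge0$ and $\tr D=\tr A$. This function is homogeneous, so Eq.~\eqref{eq:SM} becomes
\begin{equation}\label{eq:SMh}
\sum_n\Ctr(K_nAK_n^\dagger)\le\Ctr(A).
\end{equation}
We write $Y^\circ:=Y-\diag(Y)$ for the off-diagonal part of a matrix. Clearly $\Ctr(A)\le\norm{A^\circ}_1$.

We use two standard facts \cite{Bhatia}. The \emph{pinching inequality} says that the trace norms of the diagonal blocks of a matrix sum to at most its trace norm. Also, every $2\times2$ matrix satisfies
\begin{equation}\label{eq:2x2}
\norm{B}_1^2=\tr(B^\dagger B)+2|\det B|.
\end{equation}

Let $G$ be a graph on $\{1,\dots,d\}$. A matrix $Y$ is \emph{supported on} $G$ if $Y_{ij}=0$ whenever $i\neq j$ are not adjacent. For example, the $X$ states are supported on a union of disjoint edges. A \emph{double star} is a tree made of an edge and any number of leaves attached to its two ends. This includes stars and single edges, and we also count an isolated vertex as a double star.

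\begin{theorem}\label{thm:graph}
For a graph $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Ctr$ is strongly monotone at every state supported on $G$.
\item[(b)] $G$ contains no triangle, no four-cycle and no path on five vertices as a (not necessarily induced) subgraph.
\item[(c)] Every connected component of $G$ is a double star.
\end{enumerate}
The equivalence also holds if only $d\times d$ Kraus operators are admitted in (a).
\end{theorem}

The implication (b)$\Rightarrow$(c) is elementary. A cycle of length at least five contains a path on five vertices, so (b) makes $G$ a forest whose trees have diameter at most three. Such trees are double stars. We prove (c)$\Rightarrow$(a) in Sec.~\ref{sec:stars}, and (a)$\Rightarrow$(b) in Secs.~\ref{sec:qutrit} and \ref{sec:paths}.

\subsection{Bipartite graphs and double stars}\label{sec:stars}

On a bipartite graph, a standard averaging over signs \cite{BhatiaAMM} identifies a closest diagonal matrix.

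\begin{proposition}\label{prop:bip}
Let $Y$ be Hermitian and supported on a bipartite graph, and let $B$ be the block of $Y$ joining the two vertex classes. For every diagonal $D$,
\begin{equation}\label{eq:bip}
\norm{Y-D}_1\ge\norm{Y^\circ}_1=2\norm{B}_1 .
\end{equation}
In particular, $\Ctr(Y)=2\norm B_1$ if $Y\ge0$.
\end{proposition}

Let $Z$ be diagonal, with entries $1$ on one class and $-1$ on the other. Then $2Y^\circ=(Y-D)-Z(Y-D)Z$, which gives the inequality. The nonzero eigenvalues of $Y^\circ$ are the nonzero singular values of $B$ and their negatives, which gives the equality.\qed

For a star whose edges carry the entries $v_j$, we get $\Ctr=2(\sum_j|v_j|^2)^{1/2}$, whereas $C_{l_1}=2\sum_j|v_j|$. So the comparison with $C_{l_1}$ used in Ref.~\cite{RPL} is no longer available. Moreover, an incoherent Kraus operator can merge two basis vectors and move part of $\rho^\circ$ onto the diagonal. The next result controls this effect.

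\begin{proposition}\label{prop:star}
Let $X=X^\circ$ be Hermitian, with all its nonzero entries on the edges of one double star. Every incoherent instrument satisfies
\begin{equation}\label{eq:star}
\sum_n\norm{(K_nXK_n^\dagger)^\circ}_1\le\norm X_1 .
\end{equation}
\end{proposition}

We may assume $X\neq0$. Let $\{1,2\}$ be the central edge and put $\gamma=X_{12}$. For four vectors $a,b,u,v$ define
\[
T(a,b,u,v):=|a\ran\lan v|+\gamma|a\ran\lan b|+|u\ran\lan b| .
\]
Suppose that $a,b$ are unit vectors with $a\perp u$ and $b\perp v$. In suitable orthonormal bases of its domain and range, this operator is $\left(\begin{smallmatrix}\norm v&\gamma\\0&\norm u\end{smallmatrix}\right)$, up to zero rows and columns. Equation~\eqref{eq:2x2} then gives
\begin{equation}\label{eq:Tnorm}
\norm{T(a,b,u,v)}_1=\sqrt{|\gamma|^2+(\norm u+\norm v)^2}.
\end{equation}
No orthogonality between $u$ and $v$ is needed here.

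Now write $X=T+T^\dagger$ with $T=T(|1\ran,|2\ran,u,v)$, where $v$ is supported on the leaves attached to vertex $1$, and $u$ on those attached to vertex $2$. By Proposition~\ref{prop:bip}, $\norm X_1=2\norm T_1$.

Since $K_n$ is incoherent, $a_n:=K_n|1\ran$ and $b_n:=K_n|2\ran$ are multiples, possibly zero, of basis vectors $|i_n\ran$ and $|j_n\ran$. Put
\[
(P_n,Q_n):=\begin{cases}
(|i_n\ran\lan i_n|,\ |j_n\ran\lan j_n|)&\text{if }i_n\ne j_n,\\
(0,0)&\text{if }i_n=j_n,
\end{cases}
\]
and
\begin{gather*}
u_n:=(\id-Q_n)K_nu,\qquad v_n:=(\id-P_n)K_nv,\\
T_n:=T(a_n,b_n,u_n,v_n).
\end{gather*}
We claim that
\begin{equation}\label{eq:Tn}
\norm{(K_nXK_n^\dagger)^\circ}_1\le\norm{T_n+T_n^\dagger}_1\le2\norm{T_n}_1 .
\end{equation}
If $i_n\ne j_n$, the projections remove exactly the diagonal of $K_nTK_n^\dagger$, so the first inequality is an equality. If $i_n=j_n$, then $K_nXK_n^\dagger=T_n+T_n^\dagger$ vanishes outside row and column $i_n$. It is therefore supported on a star, and Eq.~\eqref{eq:bip} with $D=0$ applies. This proves the claim.

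Form the direct sums $\hat a=\oplus_na_n$, and likewise $\hat b,\hat u,\hat v$. Completeness of the instrument gives
\[
\norm{\hat a}=\norm{\hat b}=1,\quad\norm{\hat u}\le\norm u,\quad\norm{\hat v}\le\norm v .
\]
In both cases above $Q_na_n=0$ and $P_nb_n=0$. Hence
\begin{align*}
\lan\hat a|\hat u\ran&=\sum_n\lan1|K_n^\dagger K_n|u\ran=\lan1|u\ran=0,\\
\lan\hat b|\hat v\ran&=\sum_n\lan2|K_n^\dagger K_n|v\ran=\lan2|v\ran=0 .
\end{align*}
Thus Eq.~\eqref{eq:Tnorm} applies to $\hat T=T(\hat a,\hat b,\hat u,\hat v)$ and shows that $\norm{\hat T}_1\le\norm T_1$. The diagonal blocks of $\hat T$ are the $T_n$, so pinching gives $\sum_n\norm{T_n}_1\le\norm T_1$. Together with Eq.~\eqref{eq:Tn}, this proves Eq.~\eqref{eq:star}.\qed

To deduce (c)$\Rightarrow$(a), split $\rho^\circ=\sum_cX_c$ according to the components of $G$. Each $K_n\diag(\rho)K_n^\dagger$ is diagonal, so
\begin{align*}
\sum_n\Ctr(K_n\rho K_n^\dagger)
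&\le\sum_c\sum_n\norm{(K_nX_cK_n^\dagger)^\circ}_1\\
&\le\sum_c\norm{X_c}_1=\norm{\rho^\circ}_1=\Ctr(\rho).
\end{align*}
The last equality is Proposition~\ref{prop:bip}.

\subsection{Qutrits}\label{sec:qutrit}

To exhibit violations we need a lower bound on $\Ctr$.

\begin{proposition}\label{prop:witness}
Let $A\ge0$ be $m\times m$, and let all components of $|\varphi\ran$ have modulus $1/\sqrt m$. Then
\begin{equation}\label{eq:witness}
\Ctr(A)\ge2\,|\lan\varphi|A^\circ|\varphi\ran| .
\end{equation}
In particular, if $A$ is real and $m=3$,
\begin{equation}\label{eq:three}
\Ctr(A)\ge\tfrac43\left(|A_{12}|+|A_{13}|+|A_{23}|\right).
\end{equation}
\end{proposition}

The operator $U=2|\varphi\ran\lan\varphi|-\id$ is unitary with constant diagonal. For diagonal $D$ with $\tr D=\tr A$ we therefore have
\[
\norm{A-D}_1\ge|\tr[U(A-D)]|=|\tr(UA^\circ)|,
\]
which is Eq.~\eqref{eq:witness}. For Eq.~\eqref{eq:three}, write $A_{ij}=\epsilon_{ij}|A_{ij}|$ with $\epsilon_{ij}=\pm1$, and take $\varphi=(\epsilon_{23},\epsilon_{13},\epsilon_{12})/\sqrt3$.\qed

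Our example on the triangle is
\[
A=\begin{pmatrix}10&10&3\\10&10&3\\3&3&2\end{pmatrix},\qquad
\begin{aligned}
K_1&=\diag\{\tfrac35,\tfrac35,1\},\\
K_2&=\diag\{\tfrac45,\tfrac45,0\}.
\end{aligned}
\]
Here $A\geq0$, because $10A=|w\ran\lan w|+11|3\ran\lan3|$ with $w=(10,10,3)$. The matrix $A-\diag\{11,11,0\}$ has eigenvectors $(3,3,2)$, $(1,1,-3)$, $(1,-1,0)$, with eigenvalues $11$, $0$, $-11$. Thus $\Ctr(A)\le22$. Applying Eq.~\eqref{eq:three} to the first outcome and Proposition~\ref{prop:bip} to the second gives
\begin{align*}
\sum_n\Ctr(K_nAK_n^\dagger)
&\ge\frac43\cdot\frac{18+9+9}{5}+2\cdot\frac{32}5\\
&=\frac{112}5>22 .
\end{align*}
So the state $A/22$ violates Eq.~\eqref{eq:SM}.

Examples carry over to higher dimensions because
\begin{equation}\label{eq:pad}
\Ctr(A\oplus0)=\Ctr(A)\quad\text{for all }A\ge0 .
\end{equation}
The inequality $\le$ is clear. Conversely, if $D_1\oplus D_2$ is admissible for $A\oplus0$, then $D=D_1+(\tr D_2)|1\ran\lan1|$ is admissible for $A$, and $\norm{A-D}_1\le\norm{A-D_1}_1+\norm{D_2}_1$. With the qubit theorem of Ref.~\cite{RPL} we obtain the following.

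\begin{corollary}
$\Ctr$ is strongly monotone at all $d$-dimensional states if and only if $d\le2$.
\end{corollary}

\subsection{Four-cycles and paths}\label{sec:paths}

The other two examples create a triangle by merging basis vectors. Consider the incoherent instrument from $\mathbb C^4$ to $\mathbb C^3$ given by
\[
M_\pm=\frac1{\sqrt2}\begin{pmatrix}1&0&0&\pm1\\0&1&0&0\\0&0&1&0\end{pmatrix}.
\]
Let $A\ge0$ be real and supported on the cycle $1$--$2$--$3$--$4$--$1$. The entries $(1,2)$, $(2,3)$, $(1,3)$ of $M_\pm AM_\pm^\dagger$ are $A_{12}/2$, $A_{23}/2$, $\pm A_{34}/2$. By Eq.~\eqref{eq:three},
\begin{equation}\label{eq:fold}
\sum_\pm\Ctr(M_\pm AM_\pm^\dagger)\ge\tfrac43\left(|A_{12}|+|A_{23}|+|A_{34}|\right).
\end{equation}

In this subsection $B$ denotes the block with even row indices and odd column indices. Take
\[
A=\begin{pmatrix}5&2&0&1\\2&5&4&0\\0&4&5&2\\1&0&2&5\end{pmatrix},\qquad
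B=\begin{pmatrix}2&4\\1&2\end{pmatrix}.
\]
The singular values of $B$ are $5$ and $0$, so $A\ge0$ and $\Ctr(A)=10$. The right side of Eq.~\eqref{eq:fold} is $32/3>10$. This is a violation on the four-cycle.

For the path $1$--$2$--$3$--$4$--$5$, let $A$ be the real symmetric matrix supported on it with all diagonal entries $17$ and
\[
B=\begin{pmatrix}1&12&0\\0&12&1\end{pmatrix}.
\]
The singular values of $B$ are $17$ and $1$, so $A\ge0$ and $\Ctr(A)=36$. We first join the ends of the path, using the incoherent instrument from $\mathbb C^5$ to $\mathbb C^4$ given by
\begin{align*}
L_1&=\tfrac45|1\ran\lan1|+\tfrac35|1\ran\lan5|+\sqrt{\tfrac{12}{425}}\,|2\ran\lan2|\\
&\qquad+\sqrt{\tfrac1{60}}\,|3\ran\lan3|+\sqrt{\tfrac5{425}}\,|4\ran\lan4|,\\
L_2&=\tfrac35|1\ran\lan1|-\tfrac45|1\ran\lan5|+\sqrt{\tfrac{413}{425}}\,|2\ran\lan2|\\
&\qquad+\sqrt{\tfrac{59}{60}}\,|3\ran\lan3|+\sqrt{\tfrac{420}{425}}\,|4\ran\lan4| .
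\end{align*}
Both outputs $L_nAL_n^\dagger$ are supported on the four-cycle, with blocks
\begin{align*}
B_1&=\frac1{25\sqrt{17}}\begin{pmatrix}8\sqrt3&12\sqrt5\\3\sqrt5&10\sqrt3\end{pmatrix},\\
B_2&=\frac1{25\sqrt{17}}\begin{pmatrix}3\sqrt{413}&59\sqrt{420}\\-4\sqrt{420}&60\sqrt{413}\end{pmatrix}.
\end{align*}
For a real matrix $\left(\begin{smallmatrix}w&x\\y&z\end{smallmatrix}\right)$ with positive determinant, Eq.~\eqref{eq:2x2} gives the squared trace norm $(w+z)^2+(x-y)^2$. Hence $\norm{B_1}_1=9/25$ and $\norm{B_2}_1=441/25$. These add up to $18$, so this step preserves the average of $\Ctr$.

Now apply $M_\pm$ to the first outcome. For the incoherent instrument $\{M_+L_1,M_-L_1,L_2\}$, Eq.~\eqref{eq:fold} shows that the left side of Eq.~\eqref{eq:SMh} is at least
\[
\frac{24\sqrt3+16\sqrt5}{25\sqrt{17}}+\frac{882}{25}>\frac{18}{25}+\frac{882}{25}=36 .
\]
We used $24\sqrt3+16\sqrt5>77$ and $18\sqrt{17}<75$. This is a violation on the path.

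Finally, suppose $G$ contains one of the three subgraphs. Place the corresponding example on its vertices, and pad the state and the Kraus operators with zeros to size $d\times d$. Complete the instrument by the projection onto the remaining basis vectors. By Eq.~\eqref{eq:pad} the violation persists. This proves (a)$\Rightarrow$(b) and completes the proof of Theorem~\ref{thm:graph}.\qed

\subsection{Arbitrary states}

The example of Ref.~\cite{Yu} raises the average of $\Ctr$ by a factor of at least $7/6$. A variation of its direct-sum construction gives the worst case.

\begin{proposition}\label{prop:two}
All states and incoherent instruments satisfy
\[
\sum_np_n\Ctr(\rho_n)\le2\,\Ctr(\rho).
\]
No smaller constant is valid in all dimensions.
\end{proposition}

Let $\delta$ be a closest incoherent state to $\rho$, and put $A_n=K_n\rho K_n^\dagger$ and $D_n=K_n\delta K_n^\dagger$. Rescale $D_n$ to a diagonal matrix $D_n'\ge0$ of trace $\tr A_n$; if $D_n=0$, take any such matrix. Then
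\[
\norm{D_n-D_n'}_1=|\tr(A_n-D_n)|\le\norm{A_n-D_n}_1,
\]
so $\Ctr(A_n)\le2\norm{A_n-D_n}_1$. The matrices $A_n-D_n$ are the diagonal blocks of $V(\rho-\delta)V^\dagger$, where $V:x\mapsto\oplus_nK_nx$ is an isometry. Pinching proves the bound.

For optimality, let $\Phi_m$ be the maximally coherent $m\times m$ state with all entries $1/m$, and take
\[
A=(\id_m+\Phi_m)\oplus(\id_m-\Phi_m).
\]
Choosing $D=\id_{2m}$ gives $\Ctr(A)\le2$. By Eq.~\eqref{eq:witness}, each summand has $\Ctr\ge2(1-1/m)$. Projecting onto the two summands thus multiplies the average by at least $2(1-1/m)$, which tends to $2$.\qed

\section{Optimal relation between $C_{l_1}$ and $C_r$}\label{sec:entropy}

For an integer $k\ge1$ let
\[
\ell_k(x):=\log k+(x-k)\log\left(1+\frac1k\right)=:\alpha_k+\beta_kx
\]
be the line that meets $\log x$ at $x=k$ and $x=k+1$. By strict concavity of the logarithm, every positive integer $m$ satisfies
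\begin{equation}\label{eq:chord}
\log m\le\ell_k(m),
\end{equation}
with equality only for $m=k$ and $m=k+1$. For $b\ge0$ define
\[
f(b):=\ell_k(1+b),\qquad k=\lfloor b\rfloor+1 .
\]
This is the linear interpolation of $\log(1+b)$ between integers. It is concave, and $f(b)=b$ on $[0,1]$, so $f(b)\le b$ everywhere.

\begin{theorem}\label{thm:entropy}
Every finite-dimensional state satisfies
\begin{equation}\label{eq:main}
C_r(\rho)\le f\big(C_{l_1}(\rho)\big)\le C_{l_1}(\rho).
\end{equation}
The first inequality is an equality if and only if, for some $k$, $\rho$ is a direct sum of multiples of $\Phi_k$ and $\Phi_{k+1}$ and possibly a zero block, up to a permutation and a diagonal unitary.
\end{theorem}

This is strictly stronger than Eq.~\eqref{eq:old} whenever $C_{l_1}$ is not an integer. The proof studies a state that maximizes $C_r-\ell_k(1+C_{l_1})$. At such a state, a first-order condition expresses the maximal value through a single row of the matrix. This use of stationarity is in the spirit of the Motzkin--Straus proof of Tur\'an's theorem \cite{MS}. We begin with the estimate for that row.

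\subsection{The row of largest population}

\begin{proposition}\label{prop:row}
Let $p=\rho_{11}$ be a largest diagonal entry of a state $\rho$, and put $x_j=|\rho_{1j}|/p$. For every $k\ge1$,
\begin{equation}\label{eq:row}
\frac{\lan1|\rho\log\rho|1\ran}{p}-\log p\le\ell_k\Big(\sum_{j=1}^dx_j\Big).
\end{equation}
Equality requires that $k$ or $k+1$ of the $x_j$ equal $1$ and that the others vanish.
\end{proposition}

Write $\rho=\sum_\nu r_\nu|e_\nu\ran\lan e_\nu|$ with $r_\nu>0$ and orthonormal $e_\nu$. The numbers $q_\nu=r_\nu|\lan1|e_\nu\ran|^2/p$ form a probability distribution. By concavity, the left side of Eq.~\eqref{eq:row} is
\[
\sum_\nu q_\nu\log\frac{r_\nu}p\le\log\frac{\lan1|\rho^2|1\ran}{p^2}=\log\sum_{j=1}^dx_j^2 .
\]
We have $x_1=1$. Also $|\rho_{1j}|^2\le\rho_{11}\rho_{jj}\le p^2$, so all $x_j$ lie in $[0,1]$. It remains to bound
\[
g(x_2,\dots,x_d):=\log\Big(1+\sum_{j\ge2}x_j^2\Big)-\ell_k\Big(1+\sum_{j\ge2}x_j\Big)
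\]
on the cube $[0,1]^{d-1}$. For $c\ge1$ and $0\le x<1$,
\[
\frac{\mathrm d^2}{\mathrm dx^2}\ln(c+x^2)=\frac{2(c-x^2)}{(c+x^2)^2}>0 .
\]
Thus $g$ is strictly convex in each variable separately, and its maximum is attained only at vertices of the cube. At a vertex, $g=\log m-\ell_k(m)$, where $m$ counts the indices $j\geq1$ with $x_j=1$. Both assertions now follow from Eq.~\eqref{eq:chord}.\qed

\subsection{Arbitrary states}

We now prove Theorem~\ref{thm:entropy}. Fix $k\geq1$, and for $A\ge0$ define
\begin{align*}
F(A):={}&\tr(A\log A)-\sum_iA_{ii}\log A_{ii}\\
&-\alpha_k\tr A-\beta_k\sum_{i,j}|A_{ij}| .
\end{align*}
This function is continuous and additive over direct sums. It satisfies $F(cA)=cF(A)$ for $c\ge0$, because the terms in $c\log c$ cancel. On states,
\[
F(\rho)=C_r(\rho)-\ell_k\big(1+C_{l_1}(\rho)\big).
\]

Let $\lambda$ be the maximum of $F$ over the compact set of $d$-dimensional states, and let $\rho$ be any maximizer. By homogeneity, $F(A)\le\lambda\tr A$ for all $d\times d$ matrices $A\ge0$. Relabel the basis so that $p=\rho_{11}$ is a largest diagonal entry. For $t>-1$ put
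\[
A_t:=D_t\rho D_t,\qquad D_t:=\diag\{\sqrt{1+t},1,\dots,1\}.
\]
Then $F(A_t)-\lambda\tr A_t$ has a maximum at $t=0$.

This function is differentiable at $t=0$ even if $\rho$ is singular. Indeed, $A_t$ has the same nonzero eigenvalues as
\[
\rho^{1/2}D_t^2\rho^{1/2}=\rho+t\,\rho^{1/2}|1\ran\lan1|\rho^{1/2}.
\]
This operator acts on the support of $\rho$ and is positive definite there. The usual formula $\frac{\mathrm d}{\mathrm dt}\tr h(\rho+tH)|_{t=0}=\tr[h'(\rho)H]$ therefore applies on that subspace, with $h(x)=x\log x$. At $t=0$ we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\tr(A_t\log A_t)&=\lan1|\rho\log\rho|1\ran+p\log e,\\
\frac{\mathrm d}{\mathrm dt}\sum_i(A_t)_{ii}\log(A_t)_{ii}&=p\log p+p\log e,\\
\frac{\mathrm d}{\mathrm dt}\sum_{i,j}|(A_t)_{ij}|&=\sum_j|\rho_{1j}|,\\
\frac{\mathrm d}{\mathrm dt}\tr A_t&=p .
\end{align*}
The last three lines hold because the $(1,1)$ entry is multiplied by $1+t$, and the other entries of the first row and column by $\sqrt{1+t}$. Setting the derivative of $F(A_t)-\lambda\tr A_t$ to zero and dividing by $p$ gives
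\begin{equation}\label{eq:stat}
\lambda=\frac{\lan1|\rho\log\rho|1\ran}p-\log p-\ell_k\Big(\sum_j\frac{|\rho_{1j}|}p\Big).
\end{equation}
By Proposition~\ref{prop:row}, $\lambda\le0$. Hence $C_r\le\ell_k(1+C_{l_1})$ for all states and all $k$, which proves Eq.~\eqref{eq:main}.

For the equality case, suppose that a state has $F(\rho)=0$. It is then a maximizer, so Eq.~\eqref{eq:stat} holds with $\lambda=0$. By Proposition~\ref{prop:row}, there is a set $J\ni1$ of size $m\in\{k,k+1\}$ such that $|\rho_{1j}|=p$ for $j\in J$, and $\rho_{1j}=0$ otherwise.

Write $\rho$ as a Gram matrix, $\rho_{ij}=\lan w_i|w_j\ran$, so that $\norm{w_j}^2\le p=\norm{w_1}^2$. For $j\in J$, equality in the Cauchy--Schwarz inequality shows that $w_j$ equals $w_1$ up to a phase. The other $w_j$ are orthogonal to $w_1$. Up to a permutation and a diagonal unitary, we therefore have
\[
\rho=mp\,\Phi_m\oplus A',\qquad A'\ge0 .
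\]
Since $F(\Phi_m)=\log m-\ell_k(m)=0$, additivity gives $F(A')=0$. Induction on the dimension yields the stated form.

Conversely, a state of that form has $F=0$ and $1+C_{l_1}\in[k,k+1]$, so it satisfies $C_r=f(C_{l_1})$.\qed

\subsection{Attainable values}

\begin{corollary}\label{cor:range}
Let $b>0$. A finite-dimensional state with $C_{l_1}=b$ and $C_r=r$ exists if and only if $0<r\le f(b)$.
\end{corollary}

Necessity follows from Theorem~\ref{thm:entropy}, since $C_r>0$ on coherent states. For sufficiency, write $1+b=k+\theta$ with $k$ an integer and $0\le\theta<1$. For integers $m\geq b+1$, the states
\begin{align*}
\sigma&=(1-\theta)\Phi_k\oplus\theta\,\Phi_{k+1},\\
\tau_m&=\frac b{m-1}\Phi_m\oplus\Big(1-\frac b{m-1}\Big)\Phi_1
\end{align*}
all have $C_{l_1}=b$. We have $C_r(\sigma)=f(b)$, while $C_r(\tau_m)=b(\log m)/(m-1)$ tends to $0$. The states $q\sigma\oplus(1-q)\tau_m$ with $0\le q\le1$ give all values in between.\qed

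For $b<1$ the state $\sigma$ already appears in Ref.~\cite{RPWL}, where it was used to show that the conjecture would be sharp if true.

One derivation of Eq.~\eqref{eq:old} in Ref.~\cite{RPWL} passes through the robustness $C_R(\rho)$, the least $s$ such that $\rho\le(1+s)\delta$ for some $\delta\in\mathcal I$. Theorem~\ref{thm:entropy} fails if $C_{l_1}$ is replaced by this smaller quantity. The state $(\id_3-\Phi_3)/2$ has $C_R\le1/2$, but $C_r=\log(3/2)>1/2$.

\section{Discussion and conclusion}\label{sec:discussion}

Theorem~\ref{thm:entropy} determines the largest rate at which coherence can be distilled from a state of given $C_{l_1}$. It also has a consequence for entanglement. The maximally correlated state $\omega=\sum_{ij}\rho_{ij}|ii\ran\lan jj|$ has negativity $\N(\omega)=C_{l_1}(\rho)/2$ and coherent information $C_r(\rho)$ \cite{RPWL}. The hashing inequality \cite{DW} bounds its distillable entanglement $E_d$ below by $C_r(\rho)$. On the other hand, $E_d$ is at most the relative entropy of entanglement \cite{HHHH}, and hence at most $S(\omega\|\diag\omega)=C_r(\rho)$. So $E_d(\omega)=C_r(\rho)$, as is well known, and we obtain
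\[
E_d(\omega)\le f\big(2\N(\omega)\big)\le2\N(\omega).
\]
The first inequality is optimal on this class of states. It is strictly stronger than the logarithmic negativity bound \cite{VW} unless $2\N$ is an integer.

For noninteger $b$, attaining $f(b)$ requires dimension at least $2\lfloor b\rfloor+3$. We have not determined the optimal bound in smaller fixed dimensions.

Theorem~\ref{thm:graph} classifies zero patterns. It does not exclude that individual states with other patterns satisfy Eq.~\eqref{eq:SM}. The answer also depends on the free operations. For strictly incoherent instruments, in which each $K_n^\dagger$ is incoherent too, $\norm{\rho^\circ}_1$ is a strong monotone \cite{Cui}. With Proposition~\ref{prop:bip}, this shows that $\Ctr$ obeys Eq.~\eqref{eq:SM} for such instruments on every bipartite graph. The triangle still fails, because our qutrit example uses diagonal Kraus operators. We leave open whether longer odd cycles fail as well.

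\end{document}
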